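\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SA}{\mathsf{SA}}
\newcommand{\LF}{\mathsf{LF}}
\newcommand{\Lstr}{\mathsf{L}}
\newcommand{\Fstr}{\mathsf{F}}
\newcommand{\Dstr}{\mathsf{D}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\select}{\mathsf{select}}
\newcommand{\cnt}{\mathsf{cnt}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\ssp}{\mathsf{ssp}}
\newcommand{\entropy}{\mathcal{H}}

\title{Succinct PalFM-index:\\ Palindrome Pattern Matching in Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two strings of equal length pal-match if their palindromic substrings occupy exactly the same intervals.
An index for pal-matching stores a text $T$ of length $n$ over $\sigma$ characters so that the $\occ$ substrings that pal-match a pattern of length $m$ can be counted and located.
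The PalFM-index [Nagashita and I, CPM 2023] counts them in $O(m)$ time with $2n\lg\min(\sigma,\lg n)+2n+o(n)$ bits.
We obtain the same query time with $\lg N_\sigma(n)+o(n)$ bits, where $N_\sigma(n)$ is the number of pal-matching classes of texts.
This is the information-theoretic minimum up to the $o(n)$ term, for every alphabet size.
We also prove $N_\sigma(n)\le(2+\sqrt2)^n$, so the index never exceeds $1.772n+o(n)$ bits.
The same index takes at most $n\entropy_h(T)+o(n)$ bits for $h=o(\log_\sigma n)$, where $\entropy_h$ is the $h$-th order empirical entropy.
For any constant $\epsilon>0$, the occurrences can be located in $O(m+\occ\lg^\epsilon n)$ time with $O(n)$ bits, or in $O(m+\occ)$ time with $O(n\lg^\epsilon n)$ bits.
\end{abstract}

\section{Introduction}
A string equal to its own reversal is a palindrome.
The palindromic structure of a string tells which of its intervals hold palindromes.
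It is described by the maximal palindromes around all centers, which Manacher's algorithm~\cite{Manacher} finds in linear time.
Many strings share one structure, and we write $N_\sigma(n)$ for the number of structures of strings of length $n$ over $\sigma$ characters.
I et al.~\cite{IIBT} determined this number for $\sigma\le3$.
For unrestricted alphabets, Itzhaki~\cite{ItzhakiComb} placed it between $\Omega(3^n)$ and $O(6.75^n)$.

In \emph{palindrome pattern matching}, introduced by I, Inenaga and Takeda~\cite{IIT}, two strings \emph{pal-match} when they have the same length and palindromic structure.
In the indexing version, a text $T$ of length $n$ over $\sigma$ characters is preprocessed, and patterns $P$ of length $m$ arrive afterwards.
A \emph{counting query} asks for the number $\occ$ of positions $p$ such that $T[p..p+m-1]$ pal-matches $P$, and a \emph{locating query} asks for the positions themselves.
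The palindrome suffix tree~\cite{IIT} uses $O(n\lg n)$ bits and locates in $O(m\lg\sigma+\occ)$ time.
The smallest previous index that we know of is the PalFM-index of Nagashita and I~\cite{NI}.
It counts in $O(m)$ time with $2n\lg\min(\sigma,\lg n)+2n+o(n)$ bits, and locates in $O(m+\Delta\occ)$ time with $\frac n\Delta\lg n+n+o(n)$ further bits.
Its authors left the reduction of this space as future work.

In this paper we settle the space needed for $O(m)$-time counting, up to $o(n)$ bits.
Every index needs $\lg N_\sigma(n)-1$ bits for some text, and ours takes
\[
  \lg N_\sigma(n)+O\!\left(\frac{n(\lg\lg n)^3}{\lg n}\right)\ \le\ n\lg\min(\sigma,\,2+\sqrt2)+o(n)
\]
bits.
The leading term thus drops from $4n$ to $n$ for $\sigma=2$, from $6n$ to less than $1.772n$ for $\sigma=4$, and from $\Theta(n\lg\lg n)$ to less than $1.772n$ for large alphabets.
The size is also bounded by the high-order empirical entropy of $T$ plus $o(n)$ bits.
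For locating, we spend $O(\lg^\epsilon n)$ time per occurrence with $O(n)$ bits, or constant time per occurrence with $O(n\lg^\epsilon n)$ bits.
The PalFM-index needs $\Theta(n\lg^{1-\epsilon}n)$ and $\Theta(n\lg n)$ bits, respectively, for these times.

The PalFM-index consists of two label strings $\Fstr$ and $\Lstr$ and a range maximum structure, each of which contributes to the leading term.
We keep its order of suffixes but change the labels.
Our label of a position counts certain mismatches, called \emph{breaks}, that start there.
Long breaks are rare, so almost every label is determined by a short context.
This allows us to store $\Fstr$ and the range maximum structure in $o(n)$ bits, and to compress $\Lstr$ down to the lower bound.

\subsection{Related work}
Itzhaki~\cite{ItzhakiRep} stored the maximal palindromes of a string in $O(n)$ bits with constant-time access, and Mieno, I and Stancanelli~\cite{MIS} did so in $3(1+\epsilon)n+o(n)$ bits.
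These structures do not support pattern search.
Both use the fact that long palindromes with nearby centers are periodic.
Our Lemma~\ref{lem:sparse} is a counterpart of the sparsity of non-periodic maximal palindromes shown in~\cite{ItzhakiRep}.

The FM-index~\cite{FM} was carried over to parameterized matching by Ganguly et al.~\cite{GST} and by Kim and Cho~\cite{KC}.
The outline of our backward search comes from~\cite{NI}, which builds on~\cite{KC}.
From exact matching we borrow block coding~\cite{RRR,FMMN}, the observation that block coding of a Burrows--Wheeler transform attains high-order entropy~\cite{MNboost}, run-length representations~\cite{MNrun}, and the multi-level suffix arrays of Grossi and Vitter~\cite{GV} and Rao~\cite{Rao}.

\section{Preliminaries}

\subsection{Notations}
We write $[i..j]$ for $\{i,\dots,j\}$ and $w[i..j]$ for $w[i]\cdots w[j]$; both are empty if $i>j$.
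Prefixes and suffixes are abbreviated to $w[..j]$ and $w[i..]$.
A palindrome is \emph{non-trivial} if its length is at least two.
The \emph{center} of $w[i..j]$ is $(i+j)/2$, and the longest palindrome with a given center is \emph{maximal}.
We often use that the mirror image of an interval inside a palindrome holds a palindrome iff the interval itself does.

We write $x\approx y$ if $|x|=|y|$ and, for all $l<r$, $x[l..r]$ is a palindrome iff $y[l..r]$ is.
The \emph{class} of a string is its equivalence class under $\approx$.
It determines the classes of all substrings.

For random variables, $H(\cdot)$ denotes Shannon entropy.
The empirical entropy of order $h$ is given by $n\entropy_h(T)=\sum_{|u|=h}|T_u|\entropy_0(T_u)$, where $T_u$ lists the characters that follow the occurrences of $u$ in $T$, and $\entropy_0$ is the entropy of the character frequencies.

We use a word RAM with $\Theta(\lg n)$-bit words, on which two characters are tested for equality in constant time.
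We assume that $\sigma\ge2$, that $1\le m\le n$, and that $n$ is sufficiently large.
No hidden constant depends on $\sigma$.
An index has no access to $T$, and its size includes all lookup tables.
As in~\cite{NI}, a query may use $O(m)$ words of working space.

\subsection{Toolbox}
For an integer string $w$, let $\rank_w(i,t)$ be the number of entries equal to $t$ in $w[..i]$, let $\cnt_w(i,t)$ be the number of entries at least $t$ in $w[..i]$, and let $\select_w(j,t)$ be the position of the $j$-th $t$.
Note that $\rank_w(i,t)=\cnt_w(i,t)-\cnt_w(i,t+1)$.

\begin{theorem}[\cite{RRR}]\label{thm:rrr}
A bit vector of length $u$ with $s$ ones can be stored in $\lg\binom us+O(u\lg\lg u/\lg u)$ bits with access, $\rank$ and $\select$ in $O(1)$ time.
\end{theorem}
The space is always $O(u)$, and it is $O(u\lg\lg u/\lg u)$ when $s=O(u/\lg u)$.
All our bit vectors are stored in this way.

\begin{theorem}[Elias--Fano coding~\cite{Elias}; see also~\cite{GV}]\label{thm:ef}
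A non-decreasing sequence of $s\ge1$ integers from $[0..u]$ can be stored in $O(s\lg(2+u/s))$ bits, and hence in $O(s+u)$ bits, with access in $O(1)$ time.
\end{theorem}

\begin{theorem}[\cite{FH}]\label{thm:rmq}
For an array of $s$ integers, $2s+o(s)$ bits suffice to return the position of a maximum of any given range in $O(1)$ time, without access to the array.
\end{theorem}

\subsection{Sorted suffixes}
A \emph{disagreement} of strings $x$ and $y$ is an interval $[l..r]$ with $r\le\min(|x|,|y|)$ such that exactly one of $x[l..r]$ and $y[l..r]$ is a palindrome.
The \emph{first} disagreement has the smallest $r$ and, subject to that, the largest $l$.
We write $x\prec y$ if $x$ has the palindrome at the first disagreement, or if there is no disagreement and $|x|<|y|$.
Equivalently, list the intervals of a string by increasing $r$ and then decreasing $l$, write $0$ for a palindrome and $1$ otherwise, and compare these lists lexicographically.
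Thus $\prec$ is a total order on classes.

Let $\SA[1..n+1]$ list the starting positions of the suffixes of $T$ in this order, with $\SA[1]=n+1$ for the empty suffix.
Its indices are called \emph{rows}.
The permutation $\LF$ of the rows is defined by $\SA[\LF(i)]=\SA[i]-1$, except that $\LF(i)=1$ when $\SA[i]=1$.
The rows whose suffixes have a prefix that pal-matches $w$ are consecutive and form the \emph{$w$-interval}.
A counting query asks for the size of the $P$-interval, and a locating query for its $\SA$-values.

\section{The break encoding for pal-matching}
A \emph{break} of $w$ is a pair $(l,r)$ with $1\le l<r\le|w|$ such that
\begin{itemize}
  \item $w[l+1..r-1]$ is a palindrome, possibly empty, and
  \item no prefix or suffix of $w[l..r]$, including $w[l..r]$ itself, is a non-trivial palindrome.
\end{itemize}
The break \emph{starts} at $l$ and has \emph{span} $r-l$ and center $(l+r)/2$.
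Since $w[l+1..r-1]$ is a maximal palindrome, each center has at most one break.
Whether $(l,r)$ is a break depends only on the class of $w[l..r]$.

Let $\delta(w)$ be the number of breaks of $w$ that start at position $1$.
The \emph{break encoding} of $w$ is the array $\Dstr_w$ with $\Dstr_w[p]=\delta(w[p..])$ for $1\le p\le|w|$, and we call its entries \emph{labels}.
For example, the breaks of $\mathtt{abbabbcbc}$ are $(1,2)$, $(3,4)$, $(4,5)$, $(4,7)$, $(6,7)$, $(7,8)$ and $(8,9)$, so its encoding is $1,0,1,2,0,1,1,1,0$.

Breaks are the places where two palindromic structures can first differ.
The following argument is adapted from the correctness proof of the $\ssp$-encoding in~\cite{NI}.

\begin{lemma}\label{lem:first}
Let $[l..r]$ be the first disagreement of $x$ and $y$, with $x[l..r]$ a palindrome.
Then no proper prefix or suffix of $x[l..r]$ is a non-trivial palindrome, and $(l,r)$ is a break of $y$.
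\end{lemma}
\begin{proof}
No proper subinterval of $[l..r]$ is a disagreement.
Hence $y[l+1..r-1]$ is a palindrome, and $y[l]\ne y[r]$.
Let $1\le t<r-l$.
If one of $x[l..l+t]$ and $x[r-t..r]$ is a palindrome, then both are, and so are $y[l..l+t]$ and $y[r-t..r]$.
This gives $y[l]=y[l+t]=y[r-t]=y[r]$, where the middle equality comes from the palindrome $y[l+1..r-1]$.
The contradiction proves the first claim.
The same claim then holds for $y[l..r]$, which is not a palindrome itself, so $(l,r)$ is a break of $y$.
\end{proof}

The $\ssp$-encoding records the length of the shortest non-trivial palindrome ending at each position, or $\infty$ if there is none.
By Lemma~\ref{lem:first}, $\prec$ is the lexicographic order of $\ssp$-encodings, so $\SA$ is the array used in~\cite{NI}.

The next lemma is the source of all our savings.

\begin{lemma}\label{lem:sparse}
For every string $w$ and all integers $j,t\ge1$, the following hold.
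\begin{enumerate}
  \item At most $2|w|/j$ breaks have span at least $j$. In particular, $\sum_p\Dstr_w[p]\le2|w|$.
  \item At most $4|w|/2^t$ positions $p$ have $\Dstr_w[p]\ge t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(l,r)$ and $(l',r')$ be breaks with centers $z<z'$.
We claim that $r<r'$ implies $r\le z'$.
Otherwise $z'<r<r'$, and $w[2z'-r..r]$ is a non-trivial palindrome, being concentric with and contained in $w[l'+1..r'-1]$.
Since $2z'-r>2z-r=l$, it is a suffix of $w[l..r]$, which is impossible for a break.
Symmetrically, $l<l'$ implies $l'\ge z$.

As $z<z'$, at least one of $r<r'$ and $l<l'$ holds.
Therefore $z'-z\ge\frac12\min(r-l,\,r'-l')$.
The centers of the breaks of span at least $j$ are thus at least $j/2$ apart, and they lie between $1+j/2$ and $|w|-j/2$.
This proves (1).

If $l=l'$ and $r<r'$, the claim gives $r'-l\ge2(r-l)$.
So if $t$ breaks start at one position, one of them has span at least $2^{t-1}$, and (2) follows from (1).
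\end{proof}

We next describe how a label depends on the string to its right.
Call $j\in[1..|w|]$ a \emph{slot} of $w$ if $w[..j-1]$ is a palindrome and no suffix of $w[..j]$ is a non-trivial palindrome.
Let $\gamma(w)$ be the number of slots of $w$, which depends only on the class of $w$.

\begin{lemma}\label{lem:slots}
For every string $w$ and character $c$, the following hold.
\begin{enumerate}
  \item $\delta(cv)=\min(\delta(cw),\gamma(v))$ for every prefix $v$ of $w$. In particular, $\delta(cw)\le\gamma(w)$.
  \item $\delta(cw)=\gamma(w)$ iff no prefix of $cw$ is a non-trivial palindrome.
\end{enumerate}
\end{lemma}
\begin{proof}
By definition, $(1,j+1)$ is a break of $cw$ iff $j$ is a slot of $w$ and no prefix of $cw$ of length at most $j+1$ is a non-trivial palindrome.
So the slots that yield breaks are the first $\delta(cw)$ slots of $w$.
The slots not exceeding $|v|$ are the first $\gamma(v)$ slots of $w$.
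The value $\delta(cv)$ counts the slots with both properties, which proves (1).

If no prefix of $cw$ is a non-trivial palindrome, every slot yields a break.
Otherwise let the shortest such prefix have length $j+1$.
Then $w[..j-1]$ is a palindrome.
A non-trivial palindromic suffix of $w[..j]$ would mirror to a shorter non-trivial palindromic prefix of $cw$.
Hence $j$ is a slot, and it yields no break.
\end{proof}

Slots correspond to the prefix-pal-groups of~\cite{NI}.
The label $\pi(cw)$ used there equals $\delta(cw)+1$ if $\delta(cw)<\gamma(w)$, and $\infty$ otherwise.
Removing the separate symbol $\infty$ is essential for us.
A single long palindrome can turn $\pi$ from $\infty$ into a finite value at many positions, whereas each center contributes to at most one of our labels.
The next lemma shows that the new labels still support LF-mapping.

\begin{lemma}\label{lem:order}
Let $x,y$ be strings and $a,b$ characters.
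\begin{enumerate}
  \item Suppose $x\approx y$. Then $ax\approx by$ iff $\delta(ax)=\delta(by)$, and $ax\prec by$ iff $\delta(ax)<\delta(by)$.
  \item If $x\prec y$ and $\delta(ax)=\delta(by)$, then $ax\prec by$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $ax\approx by$, the two values are equal.
If $ax\prec by$, the first disagreement has the form $[1..r]$, because $x\approx y$.
The two strings have the same breaks $(1,r')$ with $r'<r$.
The string $ax$ has none with $r'\ge r$, since $(ax)[..r]$ is a non-trivial palindrome, while $(1,r)$ is a break of $by$ by Lemma~\ref{lem:first}.
Thus $\delta(ax)<\delta(by)$.
The case $by\prec ax$ is symmetric, and the converses follow because the three cases are exhaustive.

(2) Let $[l..j+1]$ be the first disagreement of $x$ and $y$, or let $j=|x|<|y|$ if there is none.
In both cases $x[..j]\approx y[..j]$.
Lemma~\ref{lem:slots}(1) gives $\delta(a\,x[..j])=\delta(b\,y[..j])$, and so $a\,x[..j]\approx b\,y[..j]$ by (1).
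If $j=|x|$, we are done.
Otherwise no disagreement of $ax$ and $by$ ends before $j+2$, and among those ending at $j+2$ the interval $[l+1..j+2]$ has the largest left end.
It holds a palindrome in $ax$, so $ax\prec by$.
\end{proof}

We now bound the number of classes.

\begin{lemma}\label{lem:classes}
For all $\sigma$ and $j$, we have $N_\sigma(j)\le\min(\sigma,\,2+\sqrt2)^j$.
\end{lemma}
\begin{proof}
The bound $\sigma^j$ is trivial. For the other bound we use the following fact.
\begin{quote}
$(*)$ If $|x|=|y|=j$, $x[..j-1]\approx y[..j-1]$, and $x[i..]$ and $y[i..]$ are both palindromes for some $i<j$, then $x\approx y$.
\end{quote}
Indeed, a first disagreement would have the form $[l..j]$.
By Lemma~\ref{lem:first}, $(l,j)$ would be a break of $x$ or $y$, which forces $l>i$.
Its mirror image $[i..i+j-l]$ would then be a disagreement ending before $j$.

Let $N(j)$ be the number of classes of length $j$ over an unrestricted alphabet.
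We divide the strings $w$ of length $j\ge2$ into three kinds.
\begin{enumerate}
  \item No suffix of $w$ is a non-trivial palindrome.
  Within this kind, the class of $w[..j-1]$ determines that of $w$.
  \item $w[j-1]=w[j]$.
  Within this kind the same is true, by $(*)$.
  \item Otherwise $w$ has a palindromic suffix with at least two distinct characters.
  Choose one, and let $w[s..p]$ be the maximal run of equal characters in its middle.
  The run is concentric with the suffix and lies strictly inside it.
  So $p<j$ and $w[s-1]\neq w[s]$, and the class of $w[..p]$ determines $s$.
  For every $r\in[p+1..j]$, the string $w[s+p-r..r]$ is a non-trivial palindrome.
  Applying $(*)$ for $r=p+1,\dots,j$ shows that, within this kind, the class of $w[..p]$ determines that of $w$.
\end{enumerate}
Hence $N(j)\le2N(j-1)+\sum_{p=1}^{j-1}N(p)$, with $N(0)=N(1)=1$.
The number $\lambda=2+\sqrt2$ satisfies $\lambda/(\lambda-1)=\sqrt2$, so by induction
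$N(j)\le2\lambda^{j-1}+\lambda^j/(\lambda-1)=\lambda^j$.
\end{proof}

From here on we put $\Dstr=\Dstr_T$ and
\[
  k=\lfloor\tfrac14\lg n\rfloor .
\]
By Lemma~\ref{lem:classes}, there are $O(\sqrt n)$ classes of length at most $k$.

The last lemma of this section bounds the information in a label when the class of the next $k$ characters is known.
Let $I$ be uniformly distributed on $[1..n]$.
Reading $T$ cyclically, let $C_j$ and $C'_j$ be the classes of the strings of length $j$ that start at $I$ and at $I+1$, respectively.
They have the same distribution.
Define
\[
  \Phi(T)=n\cdot H(\Dstr[I]\mid C'_k),
\]
where $\Dstr$ is still the encoding of the non-cyclic text.

\begin{lemma}\label{lem:entropy}
We have $\Phi(T)\le\lg N_\sigma(n)+O(n(\lg\lg n)^2/\lg n)$.
Moreover, $\Phi(T)\le n\entropy_h(T)+o(n)$ for $h=o(\log_\sigma n)$.
\end{lemma}
\begin{proof}
For $0\le j<k$, let $X_j$ be the $\delta$-value of the cyclic substring of length $j+1$ that starts at $I$.
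By Lemma~\ref{lem:order}(1), the pair $(X_j,C'_j)$ and the class $C_{j+1}$ determine each other. Hence
\[
  H(X_j\mid C'_j)=H(C_{j+1})-H(C_j).
\]

Let $Z_j=\Dstr[I]-X_j$.
If $I\le n-j$, then $Z_j$ counts the breaks of $T$ that start at $I$ and have span at least $j+1$.
For the other $j$ values of $I$, both $\Dstr[I]$ and $X_j$ lie in $[0..j]$.
Lemma~\ref{lem:sparse}(1) therefore gives
\[
  \mathbb E|Z_j|\le\frac2{j+1}+\frac{j^2}n\le\frac3{j+1}.
\]
Gibbs' inequality states that $H(Z_j)\le\mathbb E[-\lg q(Z_j)]$ for every distribution $q$ on the integers.
With $q(z)=\frac{j+1}{j+3}(j+2)^{-|z|}$ it yields
\[
  H(Z_j)\le\lg\frac{j+3}{j+1}+\frac{3\lg(j+2)}{j+1}=O\!\left(\frac{\lg(j+2)}{j+1}\right).
\]
Since $C'_k$ determines $C'_j$ and $\Dstr[I]=X_j+Z_j$, we have
\[
  H(\Dstr[I]\mid C'_k)\le H(\Dstr[I]\mid C'_j)\le H(C_{j+1})-H(C_j)+H(Z_j).
\]
We average over $j=0,\dots,k-1$. The differences telescope and $H(C_0)=0$, so
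\begin{equation}\label{eq:phi}
  \Phi(T)\le\frac nk H(C_k)+O\!\left(\frac{n\lg^2k}k\right).
\end{equation}

Different sequences of $\lfloor n/k\rfloor$ classes of length $k$ give different classes of length $n$ when their representatives are concatenated and padded.
Thus $\lfloor n/k\rfloor\lg N_\sigma(k)\le\lg N_\sigma(n)$.
Also $H(C_k)\le\lg N_\sigma(k)\le2k$.
Hence $\frac nkH(C_k)\le\lg N_\sigma(n)+2k$, and \eqref{eq:phi} gives the first claim.

For the second claim, let $Y_1,Y_2,\dots$ be the characters read cyclically from $I$.
This sequence is stationary, so for $h\le k$ the chain rule gives
\[
  H(C_k)\le H(Y_1,\dots,Y_k)\le h\lg\sigma+k\,H(Y_{h+1}\mid Y_1,\dots,Y_h).
\]
The quantity $nH(Y_{h+1}\mid Y_1,\dots,Y_h)$ is the sum defining $n\entropy_h(T)$ after the first $h$ characters of $T$ are added to the strings $T_u$ of their cyclic contexts.
Each addition raises the sum by $O(\lg n)$.
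So $\frac nkH(C_k)\le n\entropy_h(T)+O(h\lg n+nh\lg\sigma/\lg n)$, and \eqref{eq:phi} completes the proof.
\end{proof}

\section{Computational results for the break encoding}
A query has to encode its pattern, and this takes linear time over any alphabet.

\begin{lemma}\label{lem:compute}
Given $w$, in $O(|w|)$ time we can compute $\Dstr_w$ and decide for every $p$ whether $\Dstr_w[p]=\gamma(w[p+1..])$.
\end{lemma}
\begin{proof}
Compute all maximal palindromes in $O(|w|)$ time with Manacher's algorithm~\cite{Manacher}, which uses only equality tests.
The shortest non-trivial palindrome ending at $r$, if there is one, has the largest center $z<r$ whose maximal palindrome reaches $r$.
We find these centers with a stack.
For $r=2,\dots,|w|$, push $r-1$ and then $r-\frac12$, and pop while the maximal palindrome of the top center ends before $r$.
A popped center cannot serve any later position.
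So the top is the required center, and the stack is empty if none exists.
A symmetric scan finds the shortest non-trivial palindrome starting at each position.

By Lemma~\ref{lem:slots}(2), the second scan decides the equalities in the statement.
For a maximal palindrome $w[l+1..r-1]$ with $1\le l<r\le|w|$, the two scans tell in $O(1)$ time whether $(l,r)$ is a break.
If it is, we increment $\Dstr_w[l]$.
There are $O(|w|)$ centers, so the total time is linear.
\end{proof}

\section{Succinct PalFM-index}
Extend $\Dstr$ by $\Dstr[0]=\Dstr[n+1]=-1$, and define for every row $i$
\[
  \Fstr[i]=\Dstr[\SA[i]],\qquad \Lstr[i]=\Dstr[\SA[i]-1].
\]
Table~\ref{tbl:example} shows an example.
By Lemma~\ref{lem:sparse}(2), all entries are at most $\lg n+2$.
We have $\Fstr[\LF(i)]=\Lstr[i]$, and by Lemma~\ref{lem:order}(2) the map $\LF$ is increasing on rows with equal $\Lstr$-values.
Therefore
\begin{equation}\label{eq:lf}
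  \LF(i)=\select_\Fstr(\rank_\Lstr(i,\Lstr[i]),\Lstr[i]).
\end{equation}

\begin{table}[t]
\caption{The arrays for $T=\mathtt{abbabbcbc}$, the example text of~\cite{NI}.}
\label{tbl:example}
\centering
\begin{tabular}{|r|r|l|r|r|r|}
\hline
$i$ & $\SA[i]$ & $T[\SA[i]..]$ & $\Fstr[i]$ & $\Lstr[i]$ & $\LF(i)$\\ \hline
1 & 10 & (empty) & $-1$ & 0 & 2\\
2 & 9 & \texttt{c} & 0 & 1 & 5\\
3 & 2 & \texttt{bbabbcbc} & 0 & 1 & 6\\
4 & 5 & \texttt{bbcbc} & 0 & 2 & 7\\
5 & 8 & \texttt{bc} & 1 & 1 & 8\\
6 & 1 & \texttt{abbabbcbc} & 1 & $-1$ & 1\\
7 & 4 & \texttt{abbcbc} & 2 & 1 & 9\\
8 & 7 & \texttt{cbc} & 1 & 1 & 10\\
9 & 3 & \texttt{babbcbc} & 1 & 0 & 3\\
10 & 6 & \texttt{bcbc} & 1 & 0 & 4\\ \hline
\end{tabular}
\end{table}

The next three lemmas give the three components of the index.
Only the first contributes to the leading term of the space.

\begin{lemma}\label{lem:L}
The string $\Lstr$ can be stored in $\Phi(T)+O(n(\lg\lg n)^3/\lg n)$ bits with access, $\cnt$ and $\rank$ in $O(1)$ time.
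\end{lemma}
\begin{proof}
Put $\theta=\lceil2\lg\lg n\rceil$ and $\Lstr'[i]=\min(\Lstr[i],\theta)$.
Let $\Lstr''$ be the subsequence of the entries of $\Lstr$ that are at least $\theta$.
By Lemma~\ref{lem:sparse}(2), $|\Lstr''|\le4n/\lg^2n$.
We store $\Lstr''$ explicitly, and for each of the $O(\lg n)$ values $t>\theta$ we store a bit vector marking its entries that are at least $t$.
This takes $O(n/\lg n)$ bits.
For $t>\theta$ we have $\cnt_\Lstr(i,t)=\cnt_{\Lstr''}(\cnt_{\Lstr'}(i,\theta),t)$.
If $\Lstr'[i]=\theta$, then $\Lstr[i]=\Lstr''[\cnt_{\Lstr'}(i,\theta)]$.
So it remains to support access and $\cnt$ on $\Lstr'$.

Cut the rows into blocks of length $\beta=\lceil\lg n/\lg\lg n\rceil$, the last one possibly shorter, and group every $\lceil\lg n\rceil$ blocks into a superblock.
The \emph{type} of a block lists how often each value in $[-1..\theta]$ occurs in its part of $\Lstr'$.
If $A$ strings have this type, the \emph{code} of the block is its index among them, written in $\lceil\lg A\rceil$ bits.
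We concatenate the codes.
Each superblock stores a pointer to its first code and the $O(\theta)$ values of $\cnt_{\Lstr'}$ at its beginning.
Each block stores its type and the same data relative to its superblock, in fields of $O(\lg\lg n)$ bits.
These directories take $O((n/\beta)\,\theta\lg\lg n)=O(n(\lg\lg n)^3/\lg n)$ bits.
A type and a code together have $O(\theta\lg\beta+\beta\lg\theta)=o(\lg n)$ bits.
Hence a table of $n^{o(1)}$ bits answers access and $\cnt$ inside a block, and all queries take $O(1)$ time.

We now bound the total length of the codes.
The rows are partitioned into $O(\sqrt n)$ $w$-intervals with $|w|=k$ and the $k$ single rows of the shorter suffixes.
Call a block \emph{pure} if it lies within one of these $w$-intervals and does not contain the entry $-1$.
There are $O(\sqrt n)$ other blocks, and their codes take $O(\sqrt n\lg n)$ bits.

Consider a pure block $B$ in the $w$-interval, and let $q$ be the distribution of $\Dstr[I]$ given that $C'_k$ is the class of $w$.
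Under independent draws from $q$, all rearrangements of the entries of $\Lstr$ in $B$ have the same probability $\prod_{i\in B}q(\Lstr[i])$.
Their number is at most the reciprocal of this product, and capping the entries at $\theta$ cannot increase it.
Thus
\[
  \lg A\le\sum_{i\in B}-\lg q(\Lstr[i]).
\]
The term of row $i$ is the contribution of the outcome $I=\SA[i]-1$ to $nH(\Dstr[I]\mid C'_k)$.
Different rows give different outcomes, and all $n$ contributions are non-negative.
So the values $\lg A$ of the pure blocks sum to at most $\Phi(T)$.
Rounding up adds $O(n/\beta)$ bits.
\end{proof}

\begin{lemma}\label{lem:F}
We can support $\select_\Fstr$ in $O(1)$ time with $O(n\lg\lg n/\lg n)$ bits.
\end{lemma}
\begin{proof}
Let row $i$ lie in a $w$-interval with $|w|=k$.
Then $\Fstr[i]=\delta(w)$, unless a break of span at least $k$ starts at $\SA[i]$.
By Lemma~\ref{lem:sparse}(1), there are at most $2n/k$ such exceptions in total.
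Hence $\Fstr$ consists of $O(\sqrt n+k+n/k)=O(n/\lg n)$ maximal runs of equal values.

Order the runs by their value $t$ and then by their first row $i$.
The numbers $(t+1)(n+2)+i$ increase in this order and are $O(n\lg n)$, so Theorem~\ref{thm:ef} stores them in $O(n\lg\lg n/\lg n)$ bits.
Concatenating the runs in this order sorts $\Fstr$ stably.
We mark the beginnings of the runs in the sorted string by a bit vector, within the same space bound.
We also store, for each $t$, the number $a_t$ of entries smaller than $t$.

The $j$-th $t$ has position $a_t+j$ in the sorted string.
One $\rank$ and one $\select$ on the bit vector give its run and its offset in that run.
Adding the offset to the first row of the run gives $\select_\Fstr(j,t)$.
\end{proof}

The \emph{peak} of a non-empty $w$-interval is its row with the largest $\LF$-value.
The PalFM-index finds peaks by a range maximum structure over all rows.
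We show that a vanishing fraction of the rows is enough.

\begin{lemma}\label{lem:peak}
With $O(n\lg\lg n/\lg n)$ bits in addition to the structures of Lemmas~\ref{lem:L} and~\ref{lem:F}, we can compute $\max_{i\in[b..e]}\LF(i)$ in $O(1)$ time, given a non-empty $w$-interval $[b..e]$ and $g=\gamma(w)$, provided that $\Lstr[b..e]$ has an entry that is at least $g$.
\end{lemma}
\begin{proof}
Mark row $i$ if there is a string $v$ such that $i$ is the peak of the $v$-interval and $\Lstr[i]>\gamma(v)$.
Strings $v$ with $|v|<k$ mark $O(\sqrt n)$ rows, at most one per class.
Suppose that $v$ marks $i$ and $|v|\ge k$, and let $p=\SA[i]$.
By Lemma~\ref{lem:slots}(1), only $\gamma(v)$ of the $\Lstr[i]$ breaks starting at $p-1$ lie inside $T[p-1..p+|v|-1]$.
So a break of span greater than $k$ starts at $p-1$.
By Lemma~\ref{lem:sparse}(1), $O(n/\lg n)$ rows are marked in total.
We store a bit vector of the marks, and the structure of Theorem~\ref{thm:rmq} for the sequence of $\LF$-values of the marked rows.
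The values themselves are not stored.

Now let $i\in[b..e]$ and $p=\SA[i]$.
If $p=1$, then $\Lstr[i]=-1$ and $\LF(i)=1$.
Otherwise Lemma~\ref{lem:slots}(1) gives
\begin{equation}\label{eq:min}
  \delta(T[p-1..p+|w|-1])=\min(\Lstr[i],g).
\end{equation}
By Lemma~\ref{lem:order}(1), the rows of $[b..e]$ with $\Lstr[i]<g$ therefore have smaller $\LF$-values than those with $\Lstr[i]\ge g$.
So the peak has $\Lstr$-value at least $g$.
If this value exceeds $g$, the peak is marked, and a range maximum query over the marked rows of $[b..e]$ finds it.
If it equals $g$, the peak is the last $g$ in $\Lstr[b..e]$, and its $\LF$-value is $\select_\Fstr(\rank_\Lstr(e,g),g)$.

We compute the $\LF$-value of the first candidate by~\eqref{eq:lf} if $[b..e]$ contains a marked row, and that of the second if $\Lstr[b..e]$ contains $g$.
Each candidate is a row of $[b..e]$ and one of them is the peak, so the larger value is the answer.
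\end{proof}

We can now prove the main results.

\begin{theorem}\label{thm:count}
Every text $T$ of length $n$ over $\sigma$ characters has an index of at most
\[
  \lg N_\sigma(n)+O\!\left(\frac{n(\lg\lg n)^3}{\lg n}\right)\ \le\ n\lg\min(\sigma,\,2+\sqrt2)+o(n)
\]
bits that answers counting queries for pal-matching in $O(m)$ time.
Its size is also at most $n\entropy_h(T)+o(n)$ bits for $h=o(\log_\sigma n)$.
Conversely, every index for counting queries takes at least $\lg N_\sigma(n)-1$ bits for some such text, whatever its query time.
\end{theorem}
\begin{proof}
The index consists of the structures of Lemmas~\ref{lem:L}, \ref{lem:F} and~\ref{lem:peak}.
The space bounds follow from Lemmas~\ref{lem:classes} and~\ref{lem:entropy}.

Given $P$, we apply Lemma~\ref{lem:compute} and then scan $P$ from right to left, starting with the interval $[1..n+1]$ of the empty string.
In one step, $cw$ is a suffix of $P$, and we know the non-empty $w$-interval $[b..e]$, the label $d=\delta(cw)$, and whether $d=\gamma(w)$.
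Let $Q$ be the set of rows that $\LF$ maps into the $cw$-interval $[b'..e']$.
Then $Q\subseteq[b..e]$, and \eqref{eq:min} and Lemma~\ref{lem:order}(1) give
\[
  Q=\{\,i\in[b..e] : \min(\Lstr[i],\gamma(w))=d\,\}.
\]
The row with $\Lstr[i]=-1$ is correctly excluded, since $\LF$ maps it to the empty suffix.
There are two cases.
\begin{enumerate}
  \item If $d<\gamma(w)$, then $Q$ consists of the rows of $[b..e]$ with $\Lstr[i]=d$.
  Two $\rank$ queries give $|Q|$.
  If $Q\ne\emptyset$, then $e'=\select_\Fstr(\rank_\Lstr(e,d),d)$ by~\eqref{eq:lf}.
  \item If $d=\gamma(w)$, then $Q$ consists of the rows of $[b..e]$ with $\Lstr[i]\ge d$.
  Two $\cnt$ queries give $|Q|$.
  If $Q\ne\emptyset$, it contains the peak, as shown in the proof of Lemma~\ref{lem:peak}, and that lemma returns $e'$.
\end{enumerate}
If $Q=\emptyset$, we answer zero.
Otherwise $b'=e'-|Q|+1$.
Each step takes $O(1)$ time, so we obtain the $P$-interval in $O(m)$ time.

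For the lower bound, a pattern $P$ of length $n$ has count $1$ if $P\approx T$ and count $0$ otherwise.
Texts of different classes must therefore have different indexes.
Fewer than $2^{s+1}$ bit strings have length at most $s$, which gives the bound.
\end{proof}

For fast locating we need to perform many LF-steps at once.
The following lemma provides the storage for this.

\begin{lemma}\label{lem:colors}
Let $f:[1..s]\to[1..s]$ with $s\le n+1$, and let each argument $i$ have a non-empty bit string $\kappa_i$ as its color.
If $f$ is increasing on the arguments of each color, then $f$ can be stored in $O(\sum_i|\kappa_i|+\sqrt n)$ bits and evaluated in $O(1)$ time.
\end{lemma}
\begin{proof}
Concatenate the colors and mark their beginnings in a bit vector.
After scaling by a constant, the same positions address a record of $\Theta(|\kappa_i|)$ bits for each $i$.
If $|\kappa_i|>k$, the record holds $f(i)$.

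Consider a color of length $\ell\le k$ that is used by $u\ge1$ arguments.
For this color, cut $[1..s]$ into chunks of length $4^\ell$.
The record of each of the $u$ arguments holds its rank among the arguments of that color in its chunk.
We store two sequences by Theorem~\ref{thm:ef}.
The first gives the number of arguments of that color before each chunk and takes $O(u+s/4^\ell)$ bits.
The second lists their $f$-values.
It takes $O(u\ell+s/4^\ell)$ bits, because $\lg(2+s/u)\le2\ell+\lg(2+s/(4^\ell u))$.
The record and the first sequence give the position of $f(i)$ in the second.

A table with $O(2^k)$ entries of $O(\lg n)$ bits leads from a color to its two sequences.
There are at most $2^\ell$ colors of length $\ell$, so the terms $s/4^\ell$ sum to at most $s\le\sum_i|\kappa_i|$.
\end{proof}

\begin{theorem}\label{thm:locate}
Let $\Delta\in[1..n]$, and let $\epsilon\in(0,1)$ be a constant.
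For a text of length $n$ over any alphabet, locating queries for pal-matching can be answered
\begin{enumerate}
  \item in $O(m+\Delta\occ)$ time by adding $\frac n\Delta(\lg n+O(1))+o(n)$ bits to the index of Theorem~\ref{thm:count};
  \item in $O(m+\occ\lg^\epsilon n)$ time with $O(n)$ bits in total;
  \item in $O(m+\occ)$ time with $O(n\lg^\epsilon n)$ bits in total.
\end{enumerate}
In particular, the first variant takes $\lg N_\sigma(n)+o(n)$ bits whenever $\Delta=\omega(\lg n)$.
\end{theorem}
\begin{proof}
The algorithm of Theorem~\ref{thm:count} finds the $P$-interval, so it suffices to retrieve $\SA[i]$ for a given row $i$.

For (1) we use the usual sampling~\cite{FM,NI}.
We mark the $s=\lfloor n/\Delta\rfloor+1$ rows for which $\Delta$ divides $\SA[i]-1$, and store their values $(\SA[i]-1)/\Delta$ in row order.
This takes $\lg\binom{n+1}s+s\lceil\lg s\rceil+o(n)\le\frac n\Delta(\lg n+O(1))+o(n)$ bits.
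From any row, fewer than $\Delta$ applications of~\eqref{eq:lf} lead to a marked row, and we add their number to its $\SA$-value.

For (2) and (3) we use several levels of samples, as in~\cite{GV,Rao}.
Let $\tau=\lceil\lg^\epsilon n\rceil$ and $u=\lceil1/\epsilon\rceil$.
For $t\in[0..u]$, let $R_t$ be the set of rows for which $\tau^t$ divides $\SA[i]-1$.
On level $t$, a row is addressed by its rank in $R_t$.
For $t<u$, a bit vector over $R_t$ tests membership in $R_{t+1}$ and converts addresses.
The $\SA$-values of $R_u$ are stored explicitly.
Since $\tau^u\ge\lg n$, all this takes $O(n)$ bits.

Let $p=\SA[i]$ and $0\le j<p$.
The \emph{jump} of length $j$ from row $i$ leads to $\LF^j(i)$ and \emph{covers} the text positions $[p-j..p-1]$.
We give it the color
\[
  1\;0^{\Dstr[p-j]}1\;0^{\Dstr[p-j+1]}1\cdots0^{\Dstr[p-1]}1,
\]
which is the single bit $1$ if $j=0$.
The color determines $j$ and the covered labels.
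By $j$ applications of Lemma~\ref{lem:order}(2), jumps of equal color preserve the order of rows.
Suppose that each row of $R_t$ is assigned one jump into $R_t$, and that each text position is covered at most $\mu\ge1$ times.
By Lemma~\ref{lem:sparse}(1), the colors have total length at most
\[
  |R_t|+\mu\sum_{p=1}^n(\Dstr[p]+1)\le n+1+3\mu n .
\]
So Lemma~\ref{lem:colors} supports these jumps in $O(1)$ time with $O(\mu n)$ bits.

For (2), on each level $t<u$ we assign length $\tau^t$ to the rows of $R_t\setminus R_{t+1}$ and length $0$ to the others.
Then $\mu=1$ works, and fewer than $\tau$ jumps lead from any row of $R_t$ into $R_{t+1}$.

For (3), we assign length $(\SA[i]-1)\bmod\tau^{t+1}$ to each $i\in R_t$, and store this length divided by $\tau^t$ in $O(\lg\tau)$ bits.
Then $\mu=\tau$ works, and one jump leads into $R_{t+1}$.

In both cases we pass through $u=O(1)$ levels to a row of $R_u$, and add the total length of the jumps to its stored value.
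\end{proof}

\section{Conclusions and future work}
Labelling positions by their breaks gives an index for pal-matching that counts in $O(m)$ time and whose size is optimal up to $o(n)$ bits for every alphabet.
The index can be built in polynomial time directly from its definition, without knowing $N_\sigma(n)$.
We have not optimized the construction, and it would be useful to achieve near-linear time within $O(n)$ bits of working space.
The exact growth rate of $N_\sigma(n)$ for $\sigma\ge4$ also remains open; by~\cite{IIBT} and Lemma~\ref{lem:classes} it lies between $3$ and $2+\sqrt2$.
Finally, one may ask whether patterns packed into machine words can be counted in $o(m)$ time within the same space.

\end{document}
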